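\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\osum}{\mathop{\oplus}\limits^{\infty}}

\begin{document}
\title[Matrix units and surjective separating maps]{Matrix units and surjective separating maps on noncommutative $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1\leq p<\infty$ and let $T\colon L^p(\M)\to L^p(\N)$ be a separating surjection between semifinite noncommutative $L^p$-spaces. Le Merdy and Zadeh showed that $T$ is $S^1$-bounded (or, when $p\neq2$, completely bounded) exactly when its Yeadon type factorization is direct off a subhomogeneous summand of $\M$. We give a short and elementary proof of this theorem. Necessity comes from the open mapping theorem and a test on two matrices. Sufficiency comes from writing the transposition of a subhomogeneous algebra as a finite sum of two-sided multiplications.
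\end{abstract}
\maketitle

\section{Introduction}

This note concerns the matrix norms of separating maps. Let $\M,\N$ be semifinite von Neumann algebras and let $1\leq p<\infty$. Two elements $x,y$ of $L^p(\M)$ are disjoint when $x^*y=xy^*=0$, and a bounded map $T\colon L^p(\M)\to L^p(\N)$ is separating when it sends disjoint pairs to disjoint pairs. Extending Yeadon's work on isometries \cite{Y}, Le Merdy and Zadeh \cite{LMZ1} and Hong, Ray and Wang \cite{HRW} proved that such a map has a Yeadon type factorization
$$
T(x)=wBJ(x),\qquad (x\in\M\cap L^p(\M)),
$$
where $J$ is a Jordan homomorphism (see Theorem \ref{yeadon}). The factorization is called direct if $J$ is multiplicative. In that case $T$ is completely bounded \cite{HRW,LMZ2} and $S^1$-bounded \cite{LMZ2}. Converse statements for isometries appear in \cite{JRS,LMZ2}, and completely bounded normal Jordan homomorphisms are characterized in \cite{Ar}. Our purpose is to give a simpler proof of the main result of \cite{LMZ3}.

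\medskip
\noindent{\bf Theorem} (Le Merdy and Zadeh){\bf .}
For a surjective separating map $T\colon L^p(\M)\to L^p(\N)$, with $1\leq p<\infty$, consider the following properties.
\begin{itemize}
\item[(i)] $T$ is $S^1$-bounded.
\item[(ii)] One can write $\M=\M_1\osum\M_2$, with $\M_2$ subhomogeneous, so that the Yeadon type factorization of $T|_{L^p(\M_1)}$ is direct.
\item[(iii)] $T$ is completely bounded.
\end{itemize}
Then (i) and (ii) are equivalent. If $p\neq2$, all three are equivalent.
\medskip

The proof in \cite{LMZ3} is the only earlier one known to us. It reduces to a bijective $T$, splits both $\M$ and $\N$ into a direct and an anti-direct summand, and shows that $T^{-1}$ is separating and has the same type as $T$. This transfers the question to the identity map $L^p(\M)\to L^p(\M^{op})$. That map is then studied with Pisier's vector-valued $L^p$-spaces and their Fubini theorem \cite{P}, together with results of \cite{LMZ2} on embeddings of matrix spaces and on the norms of the transposition.

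None of these steps is needed here. We isolate the anti-direct part $R$ of $T$ and make three observations.
\begin{itemize}
\item[(1)] If $T$ is onto, then $R$ has closed range. Hence it is bounded below on the summand of $\M$ which supports it.
\item[(2)] Given $n\times n$ matrix units $(u_{ij})$, the map $R$ exchanges the shapes of the two matrices $[u_{ij}]$ and $[u_{ji}]$. Their norms can be compared by hand, and with (1) this bounds $n$.
\item[(3)] A subhomogeneous algebra has an anti-automorphism which is a finite sum of maps $x\mapsto gxh$. Composing with it makes $R$ direct.
\end{itemize}
Apart from basic properties of the norms involved, we only use the Yeadon type factorization, St\o rmer's decomposition of Jordan homomorphisms and the type decomposition of von Neumann algebras. In particular, we include a proof of the known result on direct factorizations.

Section 2 fixes the notation. Observation (1) is established in Section 3. Section 4 contains (2), (3) and the proof of the Theorem.

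\section{Background}

Each von Neumann algebra below carries a normal semifinite faithful trace, always written $\tau$, and $M_m(\M)$ carries ${\rm tr}\otimes\tau$. Algebraic operations on $L^p$-spaces take place in the $*$-algebra of $\tau$-measurable operators; see \cite{PX}. Let $\F(\M)$ be the union of the corners $q\M q$, where $q$ runs over the projections of finite trace. Any finite subset of $\F(\M)$ lies in a single such corner, and $\F(\M)$ is dense in $L^r(\M)$ for $1\leq r<\infty$.

Let $X=[x_{ij}]_{1\leq i,j\leq m}$ have entries in $L^p(\M)$. We write $\norm{X}_p$ for its norm in $L^p(M_m(\M))$. Its norm in the space $L^p(\M;S^1_m)$ of \cite[Section 3]{LMZ2} is
$$
\norm{X}_{p,S^1}=\inf\,\norm{\alpha}_p^{1/2}\norm{\gamma}_p^{1/2}.
$$
Here the infimum runs over all $a_{ik},c_{kj}\in L^{2p}(\M)$, with $1\leq i,j\leq m$ and $k\geq1$, such that
\begin{equation}\label{fact}
x_{ij}=\sum_k a_{ik}c_{kj},\qquad
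\alpha=\sum_{i,k}a_{ik}a_{ik}^*,\qquad
\gamma=\sum_{k,j}c_{kj}^*c_{kj},
\end{equation}
the series being convergent in $L^p(\M)$. (Allowing indices $i,j>m$, as in \cite{LMZ2}, only adds positive terms to $\alpha$ and $\gamma$.)

For a bounded map $T\colon L^p(\M)\to L^p(\N)$, put $T_m([x_{ij}])=[T(x_{ij})]$. Let $\norm{T}_{cb}$ and $\norm{T}_{S^1}$ be the suprema over $m$ of the norms of $T_m$ with respect to $\norm{\cdot}_p$ and $\norm{\cdot}_{p,S^1}$, respectively. The map $T$ is completely bounded if $\norm{T}_{cb}<\infty$, and $S^1$-bounded if $\norm{T}_{S^1}<\infty$. Both properties pass to sums and compositions. Moreover, for $g,h\in\M$,
\begin{equation}\label{mult}
\norm{x\mapsto gxh}_{cb}\leq\norm{g}\norm{h}
\qquad\text{and}\qquad
\norm{x\mapsto gxh}_{S^1}\leq\norm{g}\norm{h}.
\end{equation}
The first estimate is clear. For the second, replace $a_{ik},c_{kj}$ by $ga_{ik},c_{kj}h$ in \eqref{fact}. For the same reason, if $z\in\M$ is a central projection, then the map $x\mapsto zx$ from $L^p(\M)$ to $L^p(z\M)$ is contractive for both matrix norms.

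The algebra $\M$ is subhomogeneous of degree $\leq N$ if its irreducible representations have dimension at most $N$. It is subhomogeneous if this holds for some $N$. By the type decomposition \cite[Sections 6.5 and 6.6]{KR}, degree $\leq N$ amounts to
\begin{equation}\label{sub}
\M\simeq M_{n_1}(\A_1)\osum\cdots\osum M_{n_r}(\A_r),
\end{equation}
with abelian von Neumann algebras $\A_l$ and integers $n_l\leq N$.

By $n\times n$ matrix units we mean a family $(u_{ij})_{1\leq i,j\leq n}$ such that $u_{ij}^*=u_{ji}$ and $u_{ij}u_{kl}=\delta_{jk}u_{il}$. The projection $\sum_iu_{ii}$ is called their unit; it need not be $1$. The next fact is standard (compare \cite[Lemma 2.1]{LMZ3}).

\begin{lemma}\label{units}
Let $n\geq2$. A semifinite von Neumann algebra which is not subhomogeneous of degree $\leq n-1$ contains $n\times n$ matrix units whose unit is nonzero and has finite trace.
\end{lemma}

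\begin{proof}
The algebra has a nonzero summand of type II, or of type ${\rm I}_\kappa$ for some cardinal $\kappa\geq n$. In both cases it contains $n$ nonzero, equivalent, mutually orthogonal projections (for type II, see \cite[Lemma 6.5.6]{KR}). Hence it contains nonzero matrix units $(e_{ij})$. Take a nonzero projection $q\leq e_{11}$ of finite trace and put $u_{ij}=e_{i1}qe_{1j}$. The unit of this family has trace $n\tau(q)$.
\end{proof}

\section{The anti-direct part of a separating map}

We first state the two structure theorems on which the proof rests. Jordan homomorphisms are understood to preserve adjoints.

\begin{theorem}[{\cite[Proposition 3.11]{LMZ1}, \cite[Theorem 3.3]{HRW}}]\label{yeadon}
Let $T\colon L^p(\M)\to L^p(\N)$ be separating. There is a unique triple $(w,B,J)$, made of a partial isometry $w\in\N$, a positive self-adjoint operator $B$ affiliated with $\N$ and a $w^*$-continuous Jordan homomorphism $J\colon\M\to\N$, such that:
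\begin{itemize}
\item[(a)] $w^*w=J(1)$, and this projection is the support $s(B)$ of $B$;
\item[(b)] the spectral projections of $B$ commute with $J(\M)$;
\item[(c)] $T(x)=wBJ(x)$ for $x\in\M\cap L^p(\M)$.
\end{itemize}
\end{theorem}

St\o rmer's theorem \cite[Theorem 3.3]{S} provides central projections $e,f$ of the $w^*$-closed algebra generated by $J(\M)$ such that $e+f=J(1)$, the map $\pi=J(\cdot)e$ is a $*$-homomorphism, and the map $\sigma=J(\cdot)f$ is a $*$-anti-homomorphism. By (b), the spectral projections of $B$ commute with $\pi(\M)$ and $\sigma(\M)$.

We fix such a pair $e,f$ and define bounded maps $D,R\colon L^p(\M)\to L^p(\N)$ by
$$
D(x)=w^*T(x)e\qquad\text{and}\qquad R(x)=w^*T(x)f.
$$
We call them the direct part and the anti-direct part of $T$. By (a) and (c), we have $T=w(D+R)$ and
\begin{equation}\label{parts}
D(x)=B\pi(x),\qquad R(x)=B\sigma(x),\qquad (x\in\M\cap L^p(\M)).
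\end{equation}
By density, it follows that
\begin{equation}\label{module}
R(gx)=R(x)\sigma(g),\qquad (g\in\M,\ x\in L^p(\M)).
\end{equation}

The kernel of $\sigma$ is a $w^*$-closed two-sided ideal, so it equals $z\M$ for a central projection $z$. We set
\begin{equation}\label{dec}
\M_1=z\M\qquad\text{and}\qquad\M_2=(1-z)\M.
\end{equation}
Since $J=\pi$ on $\M_1$, the restriction of $T$ to $L^p(\M_1)$ has a direct Yeadon type factorization, with triple $(w\pi(z),B\pi(z),\pi|_{\M_1})$.

The next statement is the only place where surjectivity is used. The ideal $\ker\sigma$ and the truncation argument are borrowed from the proof of \cite[Proposition 3.3]{LMZ3}.

\begin{proposition}\label{below}
If $T$ is surjective, there is $\delta>0$ such that
$$
\norm{R(x)}_p\geq\delta\norm{x}_p,\qquad (x\in L^p(\M_2)).
$$
\end{proposition}

\begin{proof}
The range of $R$ is $w^*L^p(\N)f=\{y\in L^p(\N):y=w^*wyf\}$, which is closed. Since $R$ vanishes on $L^p(\M_1)$, it maps $L^p(\M_2)$ onto this space. By the open mapping theorem, it remains to check that $R$ is one-to-one on $L^p(\M_2)$.

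Let $x\in L^p(\M_2)$ satisfy $R(x)=0$, and let $x_k=\chi_{[0,k]}(\abs{x^*})x\in\M_2\cap L^p(\M)$. By \eqref{parts} and \eqref{module}, $B\sigma(x_k)=R(x_k)=0$. As $\sigma(x_k)=s(B)\sigma(x_k)$, we get $\sigma(x_k)=0$. Thus $x_k\in\M_1\cap\M_2=\{0\}$, and $x=\lim_kx_k=0$.
\end{proof}

\section{Matrix norms of separating maps}

We begin with the direct case. The result is known (\cite[Propositions 4.4 and 4.5]{LMZ2}, \cite[Theorem 3.6]{HRW}), and the first half of the proof is the usual computation.

\begin{proposition}\label{direct}
Let $\rho\colon\M\to\N$ be a $*$-homomorphism. Let $B$ be a positive self-adjoint operator affiliated with $\N$ whose spectral projections commute with $\rho(\M)$. If a bounded map $G\colon L^p(\M)\to L^p(\N)$ satisfies $G(x)=B\rho(x)$ on $\M\cap L^p(\M)$, then $\norm{G}_{cb}\leq\norm{G}$ and $\norm{G}_{S^1}\leq\norm{G}$.
\end{proposition}

\begin{proof}
Let $q\in\M$ be a projection of finite trace. Then $b=G(q)=B\rho(q)$ is a positive element of $L^p(\N)$ which commutes with $\rho(q\M q)$, and $G=b\rho(\cdot)$ on $q\M q$.

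Take $X\in M_m(q\M q)$ and let $y\geq0$ be the sum of the diagonal entries of $\abs{X}^p$. Since $\abs{G_m(X)}^p=b^p\rho_m(\abs{X}^p)$, we have
$$
\norm{G_m(X)}_p^p=\tau(b^p\rho(y))=\norm{G(y^{1/p})}_p^p\leq\norm{G}^p\tau(y)=\norm{G}^p\norm{X}_p^p.
$$
By density, $\norm{G}_{cb}\leq\norm{G}$.

Next put $H(x)=B^{1/2}\rho(x)$ for $x\in\F(\M)$. On $q\M q$ we have $H=b^{1/2}\rho(\cdot)$. Hence $H$ is a linear map into $L^{2p}(\N)$ and
$$
H(x^*)=H(x)^*,\qquad H(x)H(x')=G(xx').
$$
In particular $\norm{H(x)}_{2p}^2=\norm{G(x^*x)}_p\leq\norm{G}\norm{x}_{2p}^2$. So $H$ extends continuously to $L^{2p}(\M)$, where both identities remain true. Applying $G$ to \eqref{fact} gives $G(x_{ij})=\sum_kH(a_{ik})H(c_{kj})$, with
$$
\sum_{i,k}H(a_{ik})H(a_{ik})^*=G(\alpha)
\qquad\text{and}\qquad
\sum_{k,j}H(c_{kj})^*H(c_{kj})=G(\gamma).
$$
Therefore $\norm{G}_{S^1}\leq\norm{G}$.
\end{proof}

As in \cite[Proposition 4.5]{LMZ3}, the subhomogeneous case reduces to the direct one by reversing the product. We do this inside $\M$, using a classical formula for the transposition.

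\begin{proposition}\label{subhom}
When $\M$ is subhomogeneous, every separating map $T\colon L^p(\M)\to L^p(\N)$ is both completely bounded and $S^1$-bounded.
\end{proposition}

\begin{proof}
Write $\M$ as in \eqref{sub}, let $(e^l_{ij})$ be the standard matrix units of $M_{n_l}(\A_l)$, and set
$$
t(x)=\sum_{l=1}^r\sum_{i,j=1}^{n_l}e^l_{ij}\,x\,e^l_{ij}.
$$
On each summand, $t$ is the transposition. Since the $\A_l$ are abelian, $t$ is a $*$-anti-automorphism of $\M$, and $t\circ t$ is the identity. The same formula defines $t$ on $L^p(\M)$, where it is completely bounded and $S^1$-bounded by \eqref{mult}.

Now $\sigma\circ t$ is a $*$-homomorphism. By \eqref{parts}, Proposition \ref{direct} applies to $D$ and to $R\circ t$. The result follows from $T=w\bigl(D+(R\circ t)\circ t\bigr)$.
\end{proof}

For the converse we use the two matrices which classically detect the norm of the transposition on $M_n$ (see \cite{To}, and \cite[Lemma 5.3]{LMZ2} for its norms on $S^p_n$). We estimate their norms directly in the ambient algebra, in the presence of a weight $b$.

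\begin{lemma}\label{test}
Let $(v_{ij})$ be $n\times n$ matrix units with unit $v$ in a semifinite von Neumann algebra $\N$. Let $b\in L^p(\N)$ be positive, commute with every $v_{ij}$ and satisfy $bv=b$. Then
\begin{align}
\norm{[bv_{ij}]}_p&=n^{1-1/p}\norm{b}_p, & \norm{[bv_{ji}]}_p&=n^{1/p}\norm{b}_p,\label{pnorm}\\
\norm{[bv_{ij}]}_{p,S^1}&\leq\norm{b}_p, & \norm{[bv_{ji}]}_{p,S^1}&\geq n\norm{b}_p.\label{snorm}
\end{align}
\end{lemma}

\begin{proof}
The matrices $V=[v_{ij}]$ and $F=[v_{ji}]$ are self-adjoint, with $V^2=nV$ and $F^2=I_n\otimes v$. Hence $\abs{bV}^p=n^{p-1}b^pV$ and $\abs{bF}^p=I_n\otimes b^p$. Taking traces gives \eqref{pnorm}.

The factorization $bv_{ij}=(b^{1/2}v_{i1})(b^{1/2}v_{1j})$ has $\alpha=\gamma=b$ in the notation of \eqref{fact}. This proves the first half of \eqref{snorm}.

For the second half, we may assume $b\neq0$. Consider any factorization $bv_{ji}=\sum_ka_{ik}c_{kj}$, with $\alpha,\gamma$ as in \eqref{fact}. Put $d=b^{(p-1)/2}$, with $d=1$ if $p=1$. Let $A_k$ be the column $(da_{ik})_i$ and let $C_k$ be the row $(c_{kj}d)_j$. By H\"older's inequality, their entries lie in $L^2(\N)$ and
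$$
\sum_k\norm{A_k}_2^2=\tau(d\alpha d)\leq\norm{b}_p^{p-1}\norm{\alpha}_p,
\qquad
\sum_k\norm{C_k}_2^2=\tau(d\gamma d)\leq\norm{b}_p^{p-1}\norm{\gamma}_p.
$$
Multiplying the factorization by $d$ on both sides gives $b^pF=\sum_kA_kC_k$ in $L^1(M_n(\N))$. Since $\abs{b^pF}=I_n\otimes b^p$, the Cauchy--Schwarz inequality yields
$$
n\norm{b}_p^p=\norm{b^pF}_1\leq\sum_k\norm{A_k}_2\norm{C_k}_2
\leq\norm{b}_p^{p-1}\norm{\alpha}_p^{1/2}\norm{\gamma}_p^{1/2}.
$$
Divide by $\norm{b}_p^{p-1}$ and take the infimum over all factorizations.
\end{proof}

\begin{proposition}\label{key}
Let $T\colon L^p(\M)\to L^p(\N)$ be separating, with anti-direct part $R$. Let $(u_{ij})$ be $n\times n$ matrix units in $\M$ whose unit $u$ has finite trace. Then
$$
n\norm{R(u)}_p\leq\norm{T}_{S^1}\norm{u}_p
\qquad\text{and}\qquad
n^{\abs{1-2/p}}\norm{R(u)}_p\leq\norm{T}_{cb}\norm{u}_p.
$$
\end{proposition}

\begin{proof}
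Since $\sigma$ reverses products, the elements $v_{ij}=\sigma(u_{ji})$ are matrix units, with unit $\sigma(u)$. By \eqref{parts}, $b=R(u)=B\sigma(u)$ satisfies the hypotheses of Lemma \ref{test}, and
$$
R_n([u_{ij}])=[bv_{ji}],\qquad R_n([u_{ji}])=[bv_{ij}].
$$
The lemma also applies in $\M$ to the family $(u_{ij})$, with $u$ in the role of $b$. Further, $\norm{R}_{S^1}\leq\norm{T}_{S^1}$ and $\norm{R}_{cb}\leq\norm{T}_{cb}$ by \eqref{mult}. Hence \eqref{snorm} gives $n\norm{b}_p\leq\norm{T}_{S^1}\norm{u}_p$, while \eqref{pnorm} gives both
$$
n^{1/p}\norm{b}_p\leq\norm{T}_{cb}\,n^{1-1/p}\norm{u}_p
\qquad\text{and}\qquad
n^{1-1/p}\norm{b}_p\leq\norm{T}_{cb}\,n^{1/p}\norm{u}_p.
$$
These are the stated inequalities.
\end{proof}

\begin{proof}[Proof of the Theorem]
Assume (ii). The restriction of $T$ to $L^p(\M_1)$ is completely bounded and $S^1$-bounded by Proposition \ref{direct} and \eqref{mult}. So is its restriction to $L^p(\M_2)$, by Proposition \ref{subhom}. Composing with the projections onto these two summands and adding, we obtain (i) and (iii).

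Conversely, take the decomposition \eqref{dec}. We saw that the factorization of $T$ is direct on $L^p(\M_1)$. Let $\delta>0$ be given by Proposition \ref{below}. Suppose that $\M_2$ is not subhomogeneous of degree $\leq n-1$. Apply Proposition \ref{key} to the matrix units of $\M_2$ provided by Lemma \ref{units}. Since $\norm{R(u)}_p\geq\delta\norm{u}_p>0$, we find
\begin{equation}\label{degree}
\delta\,n\leq\norm{T}_{S^1}
\qquad\text{and}\qquad
\delta\,n^{\abs{1-2/p}}\leq\norm{T}_{cb}.
\end{equation}
Under (i), or under (iii) with $p\neq2$, this fails for large $n$. Hence $\M_2$ is subhomogeneous, and (ii) holds.
\end{proof}

\begin{remark}
The inequalities \eqref{degree} bound the degree of $\M_2$. For a surjective isometry whose Jordan homomorphism is anti-multiplicative, one may take $f=J(1)$ and $\delta=1$. This gives back the bounds of \cite[Remark 4.7]{LMZ3}.

Proposition \ref{key} does not require surjectivity, and it sheds light on the non-surjective counterexample \cite[Example 4.10]{LMZ3}. There $\M$ is the direct sum of all the $M_n$, and $R$ acts on $S^p_n$ as the transposition times a scalar of order $1/n$. This is exactly the decay that $S^1$-boundedness imposes.
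\end{remark}

\end{document}
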